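\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{upgreek}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\tens}{\otimes}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\is}[2]{\left\langle#1\,\middle|\,#2\right\rangle}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\bN}{\boldsymbol{\mathsf{N}}}
\newcommand{\bh}{\boldsymbol{h}}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

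\begin{document}

\title[Bounded degree and Kac type]{A short proof that compact quantum groups with representations of bounded degree are of Kac type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Krajczok and So{\l}tan that a uniform bound on the dimensions of irreducible representations of a compact quantum group forces its Haar measure to be tracial. The proof rests on one inequality between classical and quantum dimensions, which we derive directly from the orthogonality relations. The same inequality shows that boundedness can be relaxed to sublinear growth of the dimensions of irreducible summands of tensor powers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\GG$ be a compact quantum group and let $\bN_\GG$ be the supremum of the dimensions of its irreducible representations. When $\bN_\GG$ is finite, $\GG$ is said to have \emph{representations of bounded degree}, or to be \emph{low}. For classical groups this condition goes back to Kaplansky \cite{kaplansky}, and by a theorem of Moore \cite{moore} it amounts to the existence of an abelian subgroup of finite index. For quantum groups it has served as a hypothesis in work on property $(\mathrm{T})$ \cite{DSV} and, more recently, on free actions \cite{salmi}.

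Krajczok and So{\l}tan proved that every low compact quantum group is of Kac type (\cite[Theorem 6.3]{KS}). Theirs is the only earlier proof known to us, and it has several stages. The spectra of the modular operators $\uprho_\alpha$ are first shown to be invariant under inversion (see also \cite{symmetry}). A formula for the comultiplication of the dual quantum group, combined with the modular properties of its Haar weight, then gives identities for the spectral projections of these operators. The identities lead to an inequality involving the multiplicity of the largest eigenvalue. Finally a contradiction is reached by following all eigenvalues along a sequence of representations and repeatedly passing to subsequences.

In this paper we prove the theorem in full generality without any of these stages. We compare the quantum traces of an irreducible representation $\alpha$ and of a summand of its tensor product with another representation, and evaluate the resulting identity at $\uprho_\alpha^{-1}$ and $\uprho_\alpha^{-2}$. This shows that if $\GG$ were low and not of Kac type, then the ratio of the largest eigenvalue of $\uprho_\alpha$ to its mean eigenvalue could always be increased by a fixed factor, by passing to a suitable summand. That is impossible, because the ratio never exceeds $\bN_\GG$.

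We owe to \cite{KS} the idea of passing to a summand on which the largest eigenvalue is attained and comparing quantum dimensions. The closest earlier statement is \cite[Proposition 6.2]{KS}, which we discuss in Remark \ref{compare}. The identity between quantum traces (Lemma \ref{marginal}) is standard, and computations of this kind are familiar e.g.~from the theory of non-commutative Poisson boundaries \cite{izumi}; we include its proof. The new step is Proposition \ref{key}.

Section \ref{notation} fixes the notation and lists the four textbook facts from \cite{NT} that we use in addition to complete reducibility of representations. The inequality between dimensions is proved in Section \ref{traces}. In Section \ref{mainSect} we deduce from it the theorem, as well as a lower bound on the growth of dimensions for quantum groups which are not of Kac type.

\section{Notation}\label{notation}

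Our conventions are those of \cite[Chapter 1]{NT}. The Haar measure of $\GG$ is denoted by $\bh$. A representation always means a non-zero finite dimensional unitary representation $U\in\B(\cH_U)\tens\C(\GG)$, and the tensor product of $U$ and $V$ is $U\times V=U_{13}V_{23}$. Each class $\alpha$ in the set $\Irr\GG$ of classes of irreducible representations comes with a chosen representative $U^\alpha$ acting on a space $\cH_\alpha$, and $n_\alpha=\dim\cH_\alpha$. We write $\gamma\cleq U$ if $\Mor(U^\gamma,U)$ contains an isometry.

Let $\uprho_U\in\B(\cH_U)$ be the canonical positive invertible operator attached to $U$ (\cite[Proposition 1.4.4]{NT}) and put $\Gamma(U)=\|\uprho_U\|$. For $U=U^\alpha$ we abbreviate these to $\uprho_\alpha$ and $\Gamma(\alpha)$. The \emph{quantum dimension} and the \emph{normalized quantum trace} of $\alpha$ are
\[
d_\alpha=\Tr\uprho_\alpha\qquad\text{and}\qquad\phi_\alpha(X)=\tfrac{1}{d_\alpha}\Tr(\uprho_\alpha X),\quad X\in\B(\cH_\alpha).
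\]
We also use the averaging maps
\[
E_U(X)=(\id\tens\bh)\bigl(U(X\tens\I)U^*\bigr),\qquad X\in\B(\cH_U).
\]
The following facts go back to Woronowicz \cite{pseudogr}, see \cite[Sections 1.4 and 1.7]{NT}.
\begin{itemize}
\item[(F1)] $\Tr\uprho_U=\Tr\uprho_U^{-1}$.
\item[(F2)] $\uprho_{U\times V}=\uprho_U\tens\uprho_V$, and $T\uprho_U=\uprho_VT$ for all $T\in\Mor(U,V)$.
\item[(F3)] The matrix elements of $U^\alpha$ in an orthonormal basis satisfy the orthogonality relations $\bh(u_{i,j}u_{k,l}^*)=\delta_{i,k}(\uprho_\alpha)_{l,j}/d_\alpha$. Equivalently, $E_{U^\alpha}(X)=\phi_\alpha(X)\I$ for all $X\in\B(\cH_\alpha)$.
\item[(F4)] $\GG$ is of Kac type, i.e.~$\bh$ is a trace, if and only if $\uprho_U=\I$ for all $U$.
\end{itemize}

\section{Quantum traces and tensor products}\label{traces}

In this section we fix a representation $V$, classes $\alpha,\gamma\in\Irr\GG$ with $\gamma\cleq U^\alpha\times V$, and an isometry $T\in\Mor(U^\gamma,U^\alpha\times V)$.

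\begin{lemma}\label{marginal}
For any $X\in\B(\cH_\alpha)$ we have $\phi_\gamma\bigl(T^*(X\tens\I)T\bigr)=\phi_\alpha(X)$.
\end{lemma}

\begin{proof}
Since $T$ and $T^*$ are intertwiners and the unitary $V_{23}$ commutes with $X\tens\I\tens\I$,
\[
E_{U^\gamma}\bigl(T^*(X\tens\I)T\bigr)=T^*E_{U^\alpha\times V}(X\tens\I)T=T^*\bigl(E_{U^\alpha}(X)\tens\I\bigr)T.
\]
Now apply (F3) to both ends and use $T^*T=\I$.
\end{proof}

\begin{proposition}\label{key}
We have
\begin{equation}\label{keyIneq}
\frac{n_\alpha d_\gamma}{d_\alpha}\leq1+(n_\gamma-1)\Gamma(V).
\end{equation}
\end{proposition}

\begin{proof}
Choose an orthonormal basis $\xi_1,\dotsc,\xi_{n_\gamma}$ of $\cH_\gamma$ with $\uprho_\gamma\xi_i=\lambda_i\xi_i$, and put $\eta_i=T\xi_i$ and $R=\I\tens\uprho_V$. By (F2) the unit vectors $\eta_i$ satisfy $(\uprho_\alpha\tens\uprho_V)\eta_i=\lambda_i\eta_i$, so $(\uprho_\alpha^{-s}\tens\I)\eta_i=\lambda_i^{-s}R^s\eta_i$ for all $s\in\RR$. Therefore Lemma \ref{marginal} with $X=\uprho_\alpha^{-s}$ reads
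\begin{equation}\label{moments}
\sum_{i=1}^{n_\gamma}\lambda_i^{1-s}\is{\eta_i}{R^s\eta_i}=\frac{d_\gamma}{d_\alpha}\Tr\uprho_\alpha^{1-s}.
\end{equation}
Taking $s=2$ and using (F1), first for $\alpha$ and then for $\gamma$, we get
\[
\sum_{i=1}^{n_\gamma}\lambda_i^{-1}\|R\eta_i\|^2=d_\gamma=\sum_{i=1}^{n_\gamma}\lambda_i^{-1}.
\]
Hence $\|R\eta_i\|\leq1$ for at least one $i$. For the other $n_\gamma-1$ indices we have $\|R\eta_i\|\leq\|R\|=\Gamma(V)$. Thus \eqref{moments} with $s=1$ gives
\[
\frac{n_\alpha d_\gamma}{d_\alpha}=\sum_{i=1}^{n_\gamma}\is{\eta_i}{R\eta_i}\leq\sum_{i=1}^{n_\gamma}\|R\eta_i\|\leq1+(n_\gamma-1)\Gamma(V).\qedhere
\]
\end{proof}

\section{Low quantum groups are of Kac type}\label{mainSect}

For $\alpha\in\Irr\GG$ let
\[
M(\alpha)=\frac{n_\alpha\Gamma(\alpha)}{d_\alpha}
\]
be the ratio of the largest eigenvalue of $\uprho_\alpha$ to the mean of its eigenvalues. Clearly $1\leq M(\alpha)\leq n_\alpha$.

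\begin{theorem}[Krajczok--So{\l}tan]\label{mainThm}
A compact quantum group $\GG$ with $\bN_\GG<+\infty$ is of Kac type.
\end{theorem}

\begin{proof}
Suppose it is not. By (F4) there is a representation $V$ with $\uprho_V\neq\I$. Then $\Gamma(V)>1$, since otherwise $\uprho_V\leq\I\leq\uprho_V^{-1}$ and (F1) would force $\uprho_V=\I$. Put $c=1-\Gamma(V)^{-1}$, so that $0<c<1$.

Let $\alpha\in\Irr\GG$. By (F2), decomposing $U^\alpha\times V$ into irreducible representations decomposes $\uprho_\alpha\tens\uprho_V$ into a direct sum of operators $\uprho_\gamma$. Hence some $\gamma\cleq U^\alpha\times V$ satisfies $\Gamma(\gamma)=\Gamma(\alpha)\Gamma(V)$. The right hand side of \eqref{keyIneq} equals $(n_\gamma-c)\Gamma(V)$, so multiplying \eqref{keyIneq} by $\Gamma(\alpha)/d_\gamma$ we obtain
\begin{equation}\label{gain}
M(\alpha)\leq\Bigl(1-\frac{c}{n_\gamma}\Bigr)M(\gamma).
\end{equation}
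Now let $S$ be the supremum of $M$ over $\Irr\GG$. Since $\alpha$ was arbitrary, \eqref{gain} yields $S\leq(1-c/\bN_\GG)S$. This is impossible, because $1\leq S\leq\bN_\GG<+\infty$.
\end{proof}

The assumption $\bN_\GG<+\infty$ was not used in deriving \eqref{gain}. This gives a quantitative form of \cite[Corollary 6.5]{KS}, which asserts that the dimensions of irreducible representations generated by $V$ and its conjugate are unbounded when $\Gamma(V)>1$. Let $P_k(V)$ be the largest $n_\gamma$ with $\gamma\cleq V^{\times k}$.

\begin{corollary}\label{growth}
For any compact quantum group $\GG$ and any representation $V$ of $\GG$ we have
\[
\limsup_{k\to\infty}\frac{P_k(V)}{k}\geq1-\frac{1}{\Gamma(V)}.
\]
In particular, if $P_k(V)=o(k)$ for every $V$, then $\GG$ is of Kac type.
\end{corollary}

\begin{proof}
We may assume that $c=1-\Gamma(V)^{-1}>0$. Starting from the trivial class $\gamma_0$, choose $\gamma_k\cleq U^{\gamma_{k-1}}\times V$ so that \eqref{gain} holds with $(\alpha,\gamma)=(\gamma_{k-1},\gamma_k)$. Then $\gamma_k\cleq V^{\times k}$, so $M(\gamma_k)\leq n_{\gamma_k}\leq P_k(V)$ and
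\[
1=M(\gamma_0)\leq M(\gamma_k)\prod_{j=1}^k\Bigl(1-\frac{c}{n_{\gamma_j}}\Bigr)\leq P_k(V)\exp\biggl(-c\sum_{j=1}^k\frac{1}{P_j(V)}\biggr).
\]
If $a>0$ is such that $P_j(V)\leq aj$ for all large $j$, then the right hand side is $O(k^{1-c/a})$, and hence $a\geq c$. This proves the inequality. The last assertion follows because, as we saw above, a quantum group which is not of Kac type has a representation $V$ with $\Gamma(V)>1$.
\end{proof}

\begin{remark}
The condition $o(k)$ in Corollary \ref{growth} cannot be weakened to $O(k)$. Indeed, $\mathrm{SU}_q(2)$ with $0<q<1$ is not of Kac type, but it has the fusion rules and dimensions of $\mathrm{SU}(2)$, so $P_k(V)=O(k)$ for every $V$.
\end{remark}

\begin{remark}\label{compare}
Let $m_\alpha$ be the multiplicity of $\Gamma(\alpha)$ as an eigenvalue of $\uprho_\alpha$. In our notation, \cite[Proposition 6.2]{KS} says that $m_\gamma\Gamma(\gamma)/d_\gamma\leq m_\alpha\Gamma(\alpha)/d_\alpha$ for a suitable $\gamma\cleq U^\alpha\times U^\beta$ with $\Gamma(\gamma)=\Gamma(\alpha)\Gamma(\beta)$. That inequality allows equality, which is why it is followed in \cite{KS} by an analysis of the individual eigenvalues. With $n_\alpha$ in place of $m_\alpha$ the inequality goes in the opposite direction and acquires the factor $1-c/n_\gamma$ seen in \eqref{gain}. This factor is what makes the further analysis unnecessary.
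\end{remark}

\end{document}
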